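\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\uH}{\underline{H}}
\newcommand{\uN}{\underline{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Taut filtrations and rigidity of tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D70 (Primary); 17B37, 20G05 (Secondary)}

\begin{abstract}
Let $A$ be a quasi-hereditary algebra. Hazi proved that an indecomposable tilting module without stretched subquotients is rigid, provided that the Rees algebra of $A$ is quasi-hereditary. We remove the hypothesis on $A$ and weaken the condition on subquotients. For quantum groups at roots of unity the weaker condition is also necessary. We then determine all rigid tilting modules for quantum $SL_4$: the exceptions fill seven rays of alcoves and two further alcoves. The same answer holds for regular weights of $SL_4(K)$ when the characteristic is large compared with the alcove.
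\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $A$ be a finite-dimensional quasi-hereditary algebra. To each weight $\lambda$, Ringel \cite{R} attached an indecomposable tilting module $T(\lambda)$, which is filtered both by standard and by costandard modules. We ask when $T(\lambda)$ is rigid, that is, when its radical and socle series coincide. The first half of the paper gives a criterion valid for every $A$. The second half shows that the criterion is exact for quantum groups and settles the case of $SL_4$.

Andersen and Kaneda \cite{AK} proved that regular projective tilting modules for quantum groups are rigid, and found non-rigid tilting modules in type $B_2$. Coulembier \cite{C} characterized the rigid tilting modules in category $\mathcal O$. Our starting point is a theorem of Hazi \cite[Theorem 4.7]{H1}: if the Rees algebra of the radical filtration of $A$ is quasi-hereditary, and $T(\lambda)$ has no stretched subquotients for its radical or socle filtration, then $T(\lambda)$ is rigid. He gave a partial converse under further assumptions on $T(\lambda)$, and showed that the regular restricted tilting modules for $SL_4(K)$ are rigid. He left higher weights open. For related work on Loewy series of quantum tilting modules see \cite{H2}.

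We keep Hazi's idea of deducing rigidity from a uniqueness statement for filtrations, but prove uniqueness directly. We call a filtration \emph{taut} if it is determined at each weight, as far as this is possible, by its restriction to higher weights. Filtrations without stretched subquotients are taut. Theorem \ref{thm:main} says that $T(\lambda)$ is rigid whenever its radical and socle filtrations are taut, with no hypothesis on $A$. The converse is false in this generality (Example \ref{ex:converse}). It is true for quantum groups, for regular and singular weights alike (Theorem \ref{thm:converse}); this rests on the relative hard Lefschetz theorem of Elias and Williamson \cite{EW}.

Theorem \ref{thm:SL4} then decides the rigidity of every tilting module for quantum $SL_4$. There are infinitely many non-rigid ones. The first is a Frobenius translate of the top restricted alcove by the second fundamental weight. Corollary \ref{cor:modular} transfers the list to $SL_4(K)$. We do not obtain an explicit bound on the characteristic, or a list in higher rank.

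\section{Taut filtrations}

In this section and the next, $A$ is a quasi-hereditary algebra over a field $K$ with $\End\Delta(\mu)=K$ for all $\mu$, and $J$ is its radical. Modules are finite-dimensional. We refine the order on weights to a total order, which does not change the standard, costandard or tilting modules. Choose a primitive idempotent $e_\mu$ for each $\mu$, and write $M_\mu=e_\mu M$.

\subsection{Definitions}

A \emph{filtration} of $M$ is a descending chain of submodules $F^i$, $i\in\ZZ$, running from $M$ to $0$, with $JF^i\subseteq F^{i+1}$. The radical filtration is $F^i=\rad^iM$ and the socle filtration is $F^i=\soc^{-i}M$. Thus $M$ is rigid if and only if one is a shift of the other. Put
\[
H_\mu=\{m\in M_\mu: e_\nu Am=0\text{ for all }\nu>\mu\},\qquad
N_\mu=\sum_{\nu>\mu}e_\mu AM_\nu .
\]
Then $H_\mu\cong\Hom(\Delta(\mu),M)$ and $(M_\mu/N_\mu)^*\cong\Hom(M,\nabla(\mu))$. Given a filtration $F$, define
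\begin{align*}
F^i_{\mu,\uparrow}&=\{m\in M_\mu: e_\nu J^jm\subseteq F^{i+j}\text{ for all }\nu>\mu,\ j\ge0\},\\
F^i_{\mu,\downarrow}&=\sum_{\nu>\mu,\ j\geq 0}e_\mu J^jF^{i-j}_\nu .
\end{align*}
These spaces depend only on the restriction of $F$ to weights above $\mu$. We always have $F^i_{\mu,\uparrow}\supseteq F^i_\mu+H_\mu$ and $F^i_{\mu,\downarrow}\subseteq F^i_\mu\cap N_\mu$.

\begin{defn}
The filtration $F$ is \emph{$\Delta$-taut} if $F^i_{\mu,\uparrow}=F^i_\mu+H_\mu$ for all $i,\mu$. It is \emph{$\nabla$-taut} if $F^i_{\mu,\downarrow}=F^i_\mu\cap N_\mu$ for all $i,\mu$. It is \emph{taut} if it is both.
\end{defn}

Taking annihilators shows that $F$ is $\nabla$-taut if and only if the filtration $(F^{1-i})^\perp$ of the $A^{\rm op}$-module $M^*$ is $\Delta$-taut.

\begin{lem}\label{lem:graded}
Suppose $A$ is graded with $J^j=A_{\ge j}$ for all $j$. Then the grading filtration $F^i=M_{\ge i}$ of any graded module is taut.
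\end{lem}

\begin{proof}
Let $m\in F^i_{\mu,\uparrow}$, and let $m'$ be a homogeneous component of $m$ of degree less than $i$. For $\nu>\mu$ and $a\in e_\nu A_j$ we have $am\in M_{\ge i+j}$, so $am'=0$. Hence $m'\in H_\mu$, and $F$ is $\Delta$-taut. Now apply this to $M^*$.
\end{proof}

\subsection{Stretched subquotients}

We recall the definition from \cite[Definition 4.5]{H1}. A \emph{$\Delta$-$L$ subquotient} of $M$ is a subquotient $E$ which is a non-split extension of a quotient of $\Delta(\mu)$ by $L(\nu)$, where $\nu>\mu$. It is \emph{stretched} for $F$ if the filtration induced on $E$ is not that of a shifted quotient of the projective cover of $L(\mu)$. In other words, it is not a shift of the radical filtration of $E$. Stretched $L$-$\nabla$ subquotients are defined dually, using the socle filtration of $E$.

\begin{lem}\label{lem:stretched}
A filtration without stretched subquotients is taut.
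\end{lem}

\begin{proof}
By duality it is enough to show that it is $\Delta$-taut. Let $m\in F^i_{\mu,\uparrow}\setminus H_\mu$, and let $d$ be maximal with $m\in F^d$. The module $Am$ has simple head $L(\mu)$ and has a composition factor above $\mu$. Let $E$ be a quotient of minimal length which still has such a factor, say $L(\nu)$. Then $\soc E=L(\nu)$, and $E/\soc E$ is a quotient of $\Delta(\mu)$. So $\Ext^1(\Delta(\mu),L(\nu))\ne0$, which gives $\nu>\mu$ in the unrefined order too. Thus $E$ is a $\Delta$-$L$ subquotient.

The head of $E$ has degree $d$, because $F^{d+1}\cap Am$ is a proper submodule of $Am$. Since $E$ is not stretched, $F^{d+j}E=\rad^jE$ for all $j$. Let $r$ be maximal with $\rad^rE\neq0$. Then $e_\nu J^rm$ has non-zero image in $E$, and it lies in $F^{i+r}$. Therefore $i+r\le d+r$, so $m\in F^i$.
\end{proof}

The proof shows more. Without stretched subquotients, one of $F^i_\mu$ and $H_\mu$ must always contain the other. Tautness imposes no such restriction.

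\section{Rigidity of tilting modules}

\subsection{Uniqueness of taut filtrations}

\begin{prop}\label{prop:compare}
Let $F$ be a $\nabla$-taut filtration and $G$ a $\Delta$-taut filtration of $T=T(\lambda)$, which agree on the line $T_\lambda$. Then $T$ has an automorphism $g$ with $gF^i\subseteq G^i$ for all $i$.
\end{prop}

\begin{proof}
Let $\mu<\lambda$. We first show that every linear map $T_\mu/N_\mu\to H_\mu$ is induced by an endomorphism of $T$ which kills $T_\nu$ for all $\nu>\mu$; compare \cite{AST}. A map of rank one corresponds to a pair of homomorphisms $T\to\nabla(\mu)$ and $\Delta(\mu)\to T$. As $T$ is tilting, the first lifts to $T\to T(\mu)$ and the second extends to $T(\mu)\to T$. The composite is the required endomorphism. Now take sums.

We use downward induction on $\mu$. Suppose $F^i_\nu\subseteq G^i_\nu$ for all $i$ and all $\nu>\mu$. Then
\[
F^i_\mu\subseteq F^i_{\mu,\uparrow}\subseteq G^i_{\mu,\uparrow}=G^i_\mu+H_\mu,\qquad
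F^i_\mu\cap N_\mu=F^i_{\mu,\downarrow}\subseteq G^i_{\mu,\downarrow}\subseteq G^i_\mu .
\]
Choose a basis of $T_\mu$ such that $N_\mu$ and each $F^i_\mu$ are spanned by subsets of it. For a basis vector $m\notin N_\mu$ in $F^i\setminus F^{i+1}$, choose $h(m)\in H_\mu$ with $m+h(m)\in G^i$. Put $h=0$ on $N_\mu$. Then $(1+h)F^i_\mu\subseteq G^i_\mu$ for all $i$.

Extend $h$ to an endomorphism of $T$ as in the first paragraph. It kills $T_\lambda$, and $\End T$ is local, so $1+h$ is an automorphism. It is the identity at all weights above $\mu$. Replace $F$ by the $\nabla$-taut filtration $(1+h)F$ and continue.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be any quasi-hereditary algebra and let $T=T(\lambda)$.
\begin{enumerate}[label=(\roman*)]
\item Any two taut filtrations of $T$ differ by a shift and an automorphism.
\item If the radical and socle filtrations of $T$ are taut, then $T$ is rigid.
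\item If $T$ has no stretched subquotients for either of these filtrations, then $T$ is rigid.
\end{enumerate}
\end{thm}

\begin{proof}
Shift the two filtrations so that they agree on $T_\lambda$. Apply Proposition \ref{prop:compare} in both directions and compare dimensions. This gives (i). Automorphisms preserve the radical filtration, so (ii) follows. Part (iii) follows from (ii) and Lemma \ref{lem:stretched}.
\end{proof}

Recall that $A$ is a BGG algebra if its module category has a duality which fixes the simple modules.

\begin{cor}\label{cor:BGG}
If $A$ is a BGG algebra and the radical filtration of $T(\lambda)$ is taut, then $T(\lambda)$ is rigid.
\end{cor}

\begin{proof}
The duality fixes $T(\lambda)$, preserves tautness, and exchanges the two filtrations.
\end{proof}

\subsection{Failure of the converse}

\begin{exam}\label{ex:converse}
Let $A$ be the path algebra of $a\to b\to c\leftarrow a'\to b'\to c'$, ordered by $c>a'>b'>c'>a>b$. Let $M$ be the indecomposable module which is one-dimensional at every vertex. It is filtered by $\Delta(c)$, $\Delta(a')$, $\Delta(a)$, and also by $\nabla(c')$, $\nabla(b')$, $\nabla(c)$. So $M=T(c)$. It is rigid, with layers $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$. For its radical filtration we have $F^1_{a',\uparrow}=M_{a'}$ but $F^1_{a'}+H_{a'}=0$. So this filtration is not taut.
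\end{exam}

\section{Tilting modules for quantum groups}

\subsection{Graded blocks}

Let $U$ be Lusztig's quantum group at a complex root of unity of odd order $\ell$. We take $\ell$ greater than the Coxeter number, and prime to $3$ in type $G_2$. We assume that the Kazhdan--Lusztig equivalence \cite{KL2} holds. This is no restriction in type $A$, or for large $\ell$. Let $N$ be the number of positive roots.

We label modules by $x=\lambda+\rho$. In a regular block we label them by dominant alcoves, identified with a subset $W^+$ of the affine Weyl group. A simple reflection $s$ is an \emph{ascent} of $x$ if $xs$ is above $x$. It is a \emph{descent} if $xs$ is dominant and below $x$. The shift $\sh k$ raises degrees by $k$. We use the following known facts.

\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item \cite{SVV,M,S1,S2} A block, truncated to a finite ideal of weights, is the module category of a BGG algebra with a balanced Koszul grading. Both this algebra and its Ringel dual are generated in degrees $0$ and $1$. Place $L(x)$ in degree $0$ of $\Delta(x)$ and $T(x)$. The duality reverses degrees and fixes $T(x)$. Write $\ch T(x)=\sum_y n_{y,x}[y]$, where the coefficient of $v^k$ in $n_{y,x}$ is
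\[
(T(x):\Delta(y)\sh{-k})=\dim\Hom(\Delta(y)\sh k,T(x)).
\]
If it is non-zero we call $y$ a \emph{$v^k$-term} of $T(x)$. We have $n_{y,x}\in v\NN[v]$ for $y\ne x$. The module $T(x)/\Delta(x)$ embeds in a sum of modules $T(z)\sh{-1}$, where the $z$ are $v$-terms. In a regular block, $\ch T(x)$ is the Kazhdan--Lusztig basis element $\uN_x$ of the antispherical module.

\item \cite{SVV,S1,AK} Translation functors have graded lifts which commute with the duality and are adjoint up to shift. Consider a facet whose stabilizer has longest element of length $a$. Translation onto it sends $L(y)$ to a simple module if the corresponding weight is in the upper closure of $y$, and to zero otherwise. Translation out of it sends simple modules to modules in degrees $-a,\dots,a$. It sends an indecomposable tilting module to $T(x)$, where $x$ is the alcove with the given weight in its lower closure. Moreover
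\[
\Hom(M\sh{k+a},T^{\rm out}M')\cong\Hom(T^{\rm on}M\sh k,M').
\]
The wall-crossing functor $\theta_s$ acts on characters by $\uH_s$. It kills $L(y)$ unless $s$ is an ascent of $y$. In that case $\theta_sL(y)$ has head $L(y)\sh{-1}$, socle $L(y)\sh1$, and a middle layer killed by $\theta_s$.

\item \cite{A,AK} Write $y=y_0+\ell\nu$ with $0<\langle y_0,\alpha^\vee\rangle\le\ell$ for all simple roots $\alpha$. The projective cover of $L(y)$ is $T(\hat y)$, where $\hat y=2\ell\rho+w_0y_0+\ell\nu$, and it is also the injective hull. In a regular block its socle has degree $N$, and $\hat y$ lies in the lowest two-sided cell.

\item \cite{KL2,S2,F} Take Soergel bimodules for the Kac--Moody realization of the affine Weyl group. Kill the $B_w$ with $w\notin W^+$, and kill left multiplication by polynomials of positive degree. After forgetting the grading, the quotient $\mathcal N$ is equivalent to the category of tilting modules in a regular block, with $B_x$ corresponding to $T(x)$.
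\end{enumerate}

Let $b(x)$ be the top degree of $T(x)$, and let $S(x)$ be the set of degrees of $\soc T(x)$. By self-duality, $b(x)$ is the largest exponent in $\ch T(x)$. If $L(y)\sh k$ lies in the socle, then $y$ is a $v^k$-term. The converse holds if $k=b(x)$, or if $y$ is minimal in its block. In particular $0\in S(x)$ only if $T(x)$ is simple.

By (K2), translation out of a facet adds $a$ to $b(x)$ and to every element of $S(x)$. If $T(x)$ is regular and not projective, then $b(x)<N$. Indeed, a socle constituent $L(y)\sh k$ gives a non-zero map $T(x)\to T(\hat y)\sh{k-N}$, and this forces $k<N$.

\subsection{The converse}

The next proposition is a consequence of \cite[Theorem 1.2]{EW}. That theorem says that multiplication by a dominant regular weight in the middle of $B_xB_w$ has the hard Lefschetz property on the multiplicity space of each indecomposable summand.

\begin{prop}\label{prop:length}
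The Loewy length of $T(x)$ is $2b(x)+1$.
\end{prop}

\begin{proof}
Put $b=b(x)$. As $T(x)$ lives in degrees $-b,\dots,b$, we need only show that $\rad^{2b}T(x)\ne0$.

First let $x$ be regular. Give the antispherical module the form for which the standard basis is orthonormal. Let $L(y)\sh{-b}$ be a factor of $T(x)$, and put $u=\hat y$. Then $\Hom(T(u)\sh{N-b},T(x))\ne0$, so $v^{N-b}$ occurs in $(\uN_u,\uN_x)$. Lusztig's $a$-function equals $N$ on the lowest cell. So there is an involution $d$ such that $v^{-N}\uH_u$ occurs in $\uH_u\uH_d$ \cite{L}. By positivity, $v^{-b}$ occurs in
\[
(\uN_u\uH_d,\uN_x)=(\uN_u,\uN_x\uH_d).
\]
Hence $B_xB_d$ has a summand $B_w$, with $w\in W^+$, shifted by at least $b$.

Let $z$ be right multiplication by a dominant regular weight. By hard Lefschetz, $z^b\otimes1$ is non-zero on $B_xB_d$ in $\mathcal N$. So $z^b\ne0$ on $B_x$ in $\mathcal N$. By (K4), $z$ is a nilpotent central element of the Ringel dual of the truncated block. By the double centralizer property it acts on tilting modules as a nilpotent central element of the block algebra. Simple modules have no self-extensions, so $z\in\sum_\mu e_\mu Je_\mu\subseteq J^2$. Therefore $\rad^{2b}T(x)\ne0$.

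Now let $x$ be singular, and suppose that $\rad^{2b}T(x)=0$. Then the submodule $M$ generated in degree $-b$ lives in degrees below $b$. So $T^{\rm out}M$ contains the lowest degree part of $T^{\rm out}T(x)$ but does not meet its top degree. This contradicts the regular case.
\end{proof}

\begin{thm}\label{thm:converse}
For every dominant weight, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $T(x)$ is rigid.
\item The radical filtration of $T(x)$ is taut.
\item The socle of $T(x)$ lies in a single degree.
\end{enumerate}
In particular, translation out of a facet preserves and reflects the rigidity of indecomposable tilting modules.
\end{thm}

\begin{proof}
If (i) holds, then $\soc T(x)=\rad^{2b(x)}T(x)$ by Proposition \ref{prop:length}, and this lies in degree $b(x)$. If (iii) holds, then by duality $T(x)$ is generated in a single degree. Its radical filtration is then a shift of its grading filtration (compare \cite[Proposition 2.4.1]{BGS}), and Lemma \ref{lem:graded} gives (ii). Finally (ii) implies (i) by Corollary \ref{cor:BGG}.
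\end{proof}

\section{Tilting modules for $SL_4$}

\subsection{Notation}

Let $U$ have type $A_3$, with $\ell\ge5$. Write $(\nu_1,\nu_2,\nu_3)$ for $\sum\nu_i\omega_i$. For a dominant weight $\lambda$, write $\lambda+\rho=\mu+\ell\nu$ with $0\le\mu_i<\ell$. The integer parts of
\[
(\mu_1+\mu_2)/\ell,\qquad(\mu_2+\mu_3)/\ell,\qquad(\mu_1+\mu_2+\mu_3)/\ell
\]
form one of the triples $000$, $001$, $101$, $011$, $111$, $112$. These correspond to the six restricted alcoves $C_1$, $C_2$, $C_3$, $C_{3'}$, $C_4$, $C_5$. If the triple corresponds to $C$, we say that $\lambda$ \emph{belongs to} the alcove $C+\nu$. This is the alcove with $\lambda+\rho$ in its lower closure.

\subsection{The result}

\begin{thm}\label{thm:SL4}
The tilting module of highest weight $\lambda$ is rigid if and only if $\lambda$ belongs to none of the following alcoves:
\[
\begin{array}{lll}
C_1+(0,j,0)\quad(j\ge4),&&\\[2pt]
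C_3+(j,0,1)\quad(j\ge2),&\quad&C_3+(0,1,j)\quad(j\ge2),\\[2pt]
C_{3'}+(1,0,j)\quad(j\ge2),&&C_{3'}+(j,1,0)\quad(j\ge2),\\[2pt]
C_4+(0,j,0)\quad(j\ge2),&&C_4+(1,0,1),\\[2pt]
C_5+(0,j,0)\quad(j\ge1),&&C_5+(1,0,1).
\end{array}
\]
\end{thm}

By Theorem \ref{thm:converse} we must find the alcoves $x$ for which $S(x)$ has more than one element. We may do this on the \emph{base facet} of $x$, the facet fixed by its descents. An alcove without descents is $C_1$, whose tilting module is simple. An alcove with three descents gives a projective module, which has simple socle. We arrange the four simple reflections in a cycle, and write $s\pm1$ for the neighbours of $s$. It remains to treat two adjacent descents ($a=3$), two opposite descents ($a=2$) and one descent ($a=1$).

\subsection{Translation functors}

Regard $\lambda+\rho$ as a decreasing sequence of four integers, up to a common shift. Suppose its entries occupy at most $e$ residue classes modulo $\ell$. Its facet then contains a point with coordinates in $(\ell/e)\ZZ$. We label the weight by the corresponding integer sequence $[x_1,x_2,x_3,x_4]$. We use $e=2$ and $e=3$. The diagram automorphism $\sigma$ reverses and negates labels.

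Fix a residue $i$ modulo $e$. Mark the entries congruent to $i$ by $+$, and those congruent to $i+1$ by $-$. The translation functors $F=F_i$ and $E=E_i$ move one entry between these two classes. On characters they act by the Fock space rules \cite{KMS,LT}.
\begin{itemize}
\item $F$ raises a $+$ by one. The exponent of $v$ is the number of $+$ minus the number of $-$ to its left.
\item $E$ lowers a $-$ by one. The exponent of $v$ is the number of $-$ minus the number of $+$ to its right.
\item $F^{(2)}$ raises two entries $+$. Each contributes the number of unraised $+$ minus the number of $-$ to its left.
\end{itemize}
A symbol with two equal neighbouring entries is zero. These functors preserve tilting modules and projective modules, and $\sigma$ exchanges $E$ and $F$. If $F$ goes from a facet with invariant $a'$ to one with invariant $a$, then (K2) gives
\begin{equation}\label{eq:adj}
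\Hom(M\sh k,FM')\cong\Hom(EM\sh{k+a-a'},M').
\end{equation}
The same holds with $E$ and $F$ exchanged.

We also need the branching rule \cite{B}, \cite[Proposition 5.20]{CR}. Cancel pairs $-+$ from the signs of $y$ until only $+^\varphi-^\varepsilon$ remains. Let $\tilde ey$ be obtained by lowering the first remaining $-$. If $\varepsilon=0$ then $EL(y)=0$. Otherwise $EL(y)$ has simple head and socle $L(\tilde ey)$, in degrees $\mp(\varepsilon-1)$, and its factors $L(y')$ with $y'\ne\tilde ey$ have $\varepsilon(y')\le\varepsilon-2$. The same holds for $F$, with $\varphi$ in place of $\varepsilon$ and with $\tilde fy$ obtained by raising the last remaining $+$. If $\varphi=2$, then $F^{(2)}L(y)=L(\tilde f^2y)$.

Call a combination of symbols \emph{self-dual} if it is a combination of tilting characters with coefficients invariant under $v\mapsto v^{-1}$. A self-dual element with coefficients in $\NN[v]$ is the sum of the $\ch T(y)$ over its constant terms $[y]$. We use the same name for a tilting module and its character.

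If $s$ is not a descent of $x$, then the summands of $\theta_sT(x)$ are unshifted. So its projective summands have socle in degree $6$, and its other summands have socle in lower degrees.

\subsection{Two adjacent descents}

Here $e=2$, and three entries have the same parity. The \emph{position} of a weight is the index of the remaining entry. The module is projective unless two entries differ by $1$. So up to $\sigma$ we must consider $[m,n,1,0]$ with $m>n\ge3$, and $[m,1,0,n]$ with $m\ge2$ and $n\le-1$. In both cases $m\equiv n$. For even $m$ put
\begin{align*}
X(m,n)={}&[m,n,1,0]+v[m,n-1,2,0]+v[m,n-2,2,1]+v[m-2,n,2,1]\\
&+v^2[m-1,n,2,0]+v^2[m-2,n-2,3,2],\\
Y(m,n)={}&[m,1,0,n]+v[m-1,2,0,n]+v[m-2,2,1,n]+v[m,0,-1,n+2]\\
&+v^2[m-2,1,0,n+2]+v^2[m-2,2,0,n+1].
\end{align*}
For odd $m$ put
\begin{align*}
X(m,n)={}&[m,n,1,0]+v[m-1,n-2,3,1]+v[m,n-2,2,1]+v[m-2,n,2,1]\\
&+v^2[m-2,n-1,3,1]+v^2[m-2,n-2,3,2],\\
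Y(m,n)={}&[m,1,0,n]+v[m,1,-1,n+1]+v[m-2,2,1,n]+v[m,0,-1,n+2]\\
&+v^2[m-2,1,0,n+2]+v^2[m-1,1,-1,n+2].
\end{align*}
We read these in the $q$-wedge space \cite{KMS,LT}, where the rules for $E$ and $F$ hold for arbitrary symbols. There $[\dots p,p+1\dots]=-v^{-1}[\dots p+1,p\dots]$, and neighbours of equal parity anticommute. The symbols above which are not strictly decreasing then vanish, except for one cancelling pair in each of $X(m,3)$, $Y(2,n)$ and $Y(m,-1)$. So such symbols may simply be omitted. Note that $\sigma Y(m,n)=Y(1-n,1-m)$.

\begin{lem}\label{lem:XY}
Each $X(m,n)$ and $Y(m,n)$ is the character of an indecomposable tilting module.
\end{lem}

\begin{proof}
Let $\Psi=F_i^{(2)}$, where $i$ is the parity of the three like entries. Expanding gives
\begin{align*}
\Psi X(m,n)&=X(m+1,n+1)+E[m+1,n-1,3,1]+E[m-1,n+1,3,1],\\
\Psi Y(m,n)&=Y(m+1,n+1)+(v+v^{-1})E[m-1,3,1,n+1]
\end{align*}
for even $m$. For odd $m$ it gives
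\begin{align*}
\Psi X(m,n)&=X(m+1,n+1)+(v+v^{-1})E[m-1,n-1,4,2],\\
\Psi Y(m,n)&=Y(m+1,n+1)+E[m+1,2,0,n+1]+E[m-1,2,0,n+3]\quad(n\le-3),\\
\Psi Y(m,-1)&=X(m+2,3).
\end{align*}
Each symbol to which $E$ is applied is zero or a simple projective module. So self-duality propagates along $\Psi$.

It is therefore enough to treat $Y(2,n)$. Its image under $\sigma$ has the form $W_m=[m,2,1,0]+v[m-2,3,2,0]$ with $m\ge4$ even, and $W_m=Y(m-1,-1)$. The module $W_4$ is simple, and
\[
F_1F_0W_4=W_6,\qquad F_1F_0W_m=W_{m+2}+X(m,4)\quad(m\ge6).
\]
Since $X(m,4)$ is obtained from $W_{m-2}$ in two steps of $\Psi$, every $W_m$ is self-dual by induction. So all the elements are self-dual, and each has a single constant term.
\end{proof}

The \emph{successor} of one of these modules $T'$ is the non-projective summand $T''$ of $\Psi T'$. We extend this notion by $\sigma$, which reverses its direction. The modules then form sequences $\dots,\sigma X,Y,\dots,Y,X,\dots$. The simple ones are $\sigma X(5,3)$, $Y(2,-2)$, $Y(3,-1)$ and $X(5,3)$.

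\begin{prop}\label{prop:adjacent}
For even $m\ge4$, the four consecutive modules
\begin{equation}\label{eq:string}
Y(m,-2),\quad Y(m+1,-1),\quad X(m+3,3),\quad X(m+4,4)
\end{equation}
each have one socle constituent in degree $1$, in positions $1,2,3,4$ respectively. Up to $\sigma$ there are no other socle constituents in degree $1$.
\end{prop}

\begin{proof}
Let $y$ have position $p\le3$. Then $\Psi L(y)=L(\tilde f^2y)$ is simple of position $p+1$, and $E^{(2)}$ takes it back to $L(y)$. The projective summands of $\Psi T'$ have socle in degrees at least $2$. By exactness and adjunction, $L(y)\sh1\subseteq T'$ if and only if $L(\tilde f^2y)\sh1\subseteq T''$.

So constituents in degree $1$ come in strings $y^1,\dots,y^4$, lying in four consecutive modules. The branching rule gives $y^4-y^1=(2,1,1,2)$. Up to $\sigma$, a string either lies entirely among the $Y$ or ends in some $X$.

In the first case it ends in $Y(m,n)$ with $y^4=[m,1,-1,n+1]$. Then $y^1$ has first entry $m-2$, so it is not a term of $Y(m-3,n-3)$. In the second case it ends in $X(m,n)$ with $m$ even, and $y^4$ has last entry $1$. Then $y^1$ has last entry $-1$, so it is not a term of any $X$. This forces $n=4$ and $y^4=[m-2,4,2,1]$, with $m\ge8$.

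This string does occur. The degree $2$ part of $X(m,4)$ is $L[m-1,4,2,0]$, which is not a factor of $\Delta(y^4)$. So the map $\Delta(y^4)\sh1\to X(m,4)$ has simple image.
\end{proof}

The two middle modules in \eqref{eq:string} have $b=1$, as does $Y(4,-2)$. The other end modules have $b=2$. So the non-rigid modules in this case are $Y(m,-2)$ for $m\ge6$, $X(m,4)$ for $m\ge8$, and their images under $\sigma$. These are the four rays of Theorem \ref{thm:SL4} involving $C_3$ and $C_{3'}$.

\subsection{Two opposite descents}

Here $e=2$, with two entries of each parity. Let $T(x)$ be non-projective, and suppose first that $x$ is not of the form $[k+3,k+2,1,0]$. Up to $\sigma$ we may assume $x_1-x_2\ge2$. Then $x-(1,0,0,0)$ is the highest weight of some $T'=X(m,n)$ or $Y(m,n)$. So $T(x)$ is a summand of $FT'$, where $F=F_i$ and $i\equiv m$.

\begin{prop}\label{prop:opposite}
Let $P$ be the non-projective part of $FT'$.
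\begin{enumerate}[label=(\roman*)]
\item If $T'$ is simple, then $P$ has simple socle. Its degree is $2$ for $X(5,3)$, and $1$ for $Y(2,-2)$ and $Y(3,-1)$.
\item If $T'$ has a socle constituent of degree $1$ and position at most $3$, then $\soc P$ lies in degree $2$.
\item If $T'=Y(3,-3)$, then $P=T[4,1,0,-3]$, and $L[3,1,0,-2]$ occurs in its socle in degrees $1$ and $3$.
\item In all other cases $\soc P$ lies in degree $3$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is the branching rule. For (iii), expanding gives
\[
FT'=[4,1,0,-3]+v[3,2,0,-3]+v[4,1,-1,-2]+v^2[3,2,-1,-2]+(v+v^3)[y],
\]
where $y=[3,1,0,-2]$. The only weight below $y$ in its block is $[2,1,0,-1]$, which $E$ kills. So $EL(y)=E\Delta(y)$ is self-dual with a standard filtration, and its character is $T'$. By \eqref{eq:adj}, the identity of $T'$ gives $L(y)\sh1\subseteq FT'$. Degree $3$ is the top degree.

For the other parts, let $T''$ be the successor of $T'$. We have $EF^{(2)}T'\cong FT'\oplus F^{(2)}ET'$, and $ET'$ is projective. So $P$ is also the non-projective part of $ET''$. Let $L(y)\sh k\subseteq P$, so that $k\le3$. By \eqref{eq:adj} there are non-zero maps
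\[
EL(y)\sh{k-1}\to T',\qquad FL(y)\sh{k-1}\to T''.
\]
If $\varepsilon(y)=1$, the sources are simple, of position at most $3$ and at least $2$ respectively. If $\varepsilon(y)=2$, they live in degrees $k-2,k-1,k$. Their heads and socles then have positions $4$ and $1$ respectively. Their middle layers have positions at most $3$ and at least $2$ respectively.

In case (ii), $T'$ and $T''$ are consecutive in a string. One of them is a middle member, whose top degree is $1$ and has position $2$ or $3$. This excludes $k=3$. If $k\le1$, then $T'$ would have a socle constituent of degree at most $0$, or of degree $1$ and position $4$. It has neither.

In case (iv), neither $T'$ nor $T''$ is simple. A socle constituent of degree $1$ must have position $4$ in $T'$, or position $1$ in $T''$. So if $k\le2$, then $\varepsilon(y)=2$ and both maps are injective. If $k=1$, then $T'$ ends a string and $T''$ begins one. By \eqref{eq:string} this happens only for $T'=Y(3,-3)$.

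If $k=2$, then $\tilde ey$ is a $v^2$-term of $T'$ of position $4$, and $\tilde fy$ is a $v^2$-term of $T''$ of position $1$. By the formulae for $X$ and $Y$, their first entries are $m-2$ and $m$. But $y$ has signs $++--$, so both first entries equal $y_1$. This contradiction shows that $k=3$.
\end{proof}

The exception in (iii) is the alcove $C_4+(1,0,1)$.

We turn to the weights $[k+3,k+2,1,0]$. For $k=2r$ the alcove is $C_4+(0,r,0)$, and for $k=2r-1$ it is $C_2+(0,r,0)$. Put
\begin{align*}
a_j&=[k+3-j,k+2-j,j+1,j],\qquad c_j=[k+4-j,k+2-j,j+1,j-1],\\
b_j&=[k+4-j,k+1-j,j+1,j]+[k+3-j,k+2-j,j+2,j-1].
\end{align*}

\begin{lem}\label{lem:Z}
The character $Z_k$ of $T[k+3,k+2,1,0]$ is given by
\begin{align*}
Z_{2r}&=a_0+v\sum_{j=1}^{r-1}b_j+v^2\sum_{j=1}^{r-1}(a_j+a_{j+1})+v\sum_{j=1}^rc_j+v^3\sum_{j=2}^rc_j,\\
Z_{2r+1}&=a_0+v\sum_{j=1}^{r}b_j+v^2\sum_{j=1}^ra_j+v^2\sum_{j=2}^ra_j .
\end{align*}
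\end{lem}

\begin{proof}
Let $D$ be translation to the opposite facet through a regular block. It raises one even and one odd entry. Each raised entry contributes to the exponent of $v$ the number of unraised entries to its left of the same parity, minus the number of the other parity. In the following formulae the right hand sides are taken with $k+1$ in place of $k$. For odd $k$,
\[
Da_j=a_j+a_{j+1}+vc_{j+1},\qquad Db_j=b_j+b_{j+1}+2c_{j+1}.
\]
For even $k$,
\[
Da_j=a_j+a_{j+1},\qquad Db_j=b_j+b_{j+1}+vq_j,\qquad Dc_j=v^{-1}p_j+b_j+va_j.
\]
Here, in terms of the original $k$, we have $p_j=[k+5-j,k+2-j,j+2,j-1]$ and
\[
q_j=[k+5-j,k+1-j,j+2,j]+[k+4-j,k+2-j,j+3,j-1].
\]
For $k=2r$ and $1\le j<r$, the element
\[
\Pi_j=p_j+vb_j+v^2(a_j+q_j+p_{j+1})+v^3b_{j+1}+v^4a_{j+1}
\]
is self-dual, because $(v+v^{-1})\Pi_j=DF^{(2)}[k+3-j,k+1-j,j+1,j-1]$.

Now define $Z_k$ by the stated formulae. Adding $1$ to all entries of $Z_{k-1}$ increases each index $j$ by one. Summing the formulae above gives
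\[
DZ_{2r-1}=Z_{2r}+Z_{2r-2},\qquad DZ_{2r}=Z_{2r+1}+Z_{2r-1}+\sum_{j=1}^{r-1}\Pi_j .
\]
As $Z_0$ and $Z_1$ are simple, every $Z_k$ is self-dual by induction.
\end{proof}

\begin{prop}\label{prop:Z}
The modules $Z_0$, $Z_1$, $Z_2$ have simple socle. For odd $k\ge3$, the socle of $Z_k$ lies in degree $2$. For $r\ge2$, the socle of $Z_{2r}$ contains $L(a_r)$ in degree $2$ and $L(c_2),\dots,L(c_r)$ in degree $3$. The only possible socle constituent of $Z_4$ in degree $1$ is $L(c_2)$.
\end{prop}

\begin{proof}
The first statement is clear. The third holds because $a_r$ is minimal and $3$ is the top degree.

Let $k\ge3$ be odd. A $v$-term $y$ has alternating parities, so $\varepsilon(y)=1$ for one choice of $i$. If $L(y)\sh1\subseteq Z_k$, then $L(\tilde ey)\sh1\subseteq EZ_k$. But $EZ_k$ has coefficients in $\NN[v]$. Its constant terms are of the form $[k+3-j,k+1-j,j+1,j]$ or $[k+3-j,k+2-j,j+1,j-1]$. Up to $\sigma$, the corresponding modules are $X(m,m-2)$ and $Y(3,-1)$. By Proposition \ref{prop:adjacent}, none of them has socle in degree $1$.

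Finally, $E_1Z_4=\sigma X(8,6)+X(7,5)+[5,4,3,1]$, with $\sigma X(8,6)=T[7,6,1,-1]$. The same argument then excludes the two terms of $b_1$. Suppose $L(c_1)\sh1\subseteq Z_4$. Then $E_1L(c_1)\sh1$, whose socle is $L[7,5,1,0]\sh2$, embeds in $\sigma X(8,6)$. By \eqref{eq:adj} and $\sigma$, the module $EX(8,6)$ has socle in degree $2$. Its projective summands have socle in degree $4$, and its non-projective part is that of $FX(7,5)$. This contradicts Proposition \ref{prop:opposite}(iv).
\end{proof}

So $Z_k$ is non-rigid exactly when $k\ge4$ is even. This gives the ray $C_4+(0,j,0)$, $j\ge2$.

\subsection{One descent}

In this subsection degrees are those of the regular block. Let $x$ have the single descent $s$, and put $x^*=xs$. The descents of $x^*$ lie among $s\pm1$. Suppose $s+1$ is the only one. Then $x^*(s+1)$ can have no descent but $s+2$, and so on. So if $x^*$ has fewer than two descents, then $x$ is $s_0s_1s_2\cdots$ or $s_0s_3s_2\cdots$. We call these the \emph{chain alcoves}, and treat them in the next subsection.

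Assume now that $x^*$ has both descents $s\pm1$, and that $T(x)$ is not projective. Call $y$ \emph{full} if $s-1$, $s$ and $s+1$ are all ascents of $y$.

\begin{lem}\label{lem:star}
The module $T(x)$ is the non-projective part of $\theta_sT(x^*)$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta_s$ kills $\soc T(x^*)$, then $S(x)\subseteq S(x^*)$.
\item The socle constituents $L(y)$ of $T(x)$ with $y$ not full occur in the same set of degrees as the socle constituents of $T(x^*)$ killed by $\theta_s$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the star operations of \cite[\S4]{KL1}. For $t=s\pm1$, exactly one summand of $\theta_sT(x^*)$ does not have $t$ as a descent, and it is $T(x)$. The other summands have three descents, so they are projective. Hence, for $k\le5$,
\[
\Hom(L(y)\sh k,T(x))\cong\Hom(\theta_sL(y)\sh k,T(x^*)).
\]
In case (i), the socle of the image of such a map comes from the middle layer of $\theta_sL(y)\sh k$. This layer has degree $k$, which proves (i).

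For (ii), the star operation matches the $y$ having ascent $s$ but not $t$ with the $y'$ having ascent $t$ but not $s$. The modules $\theta_sL(y)$ and $L(y')$ have the same translation onto the $t$-wall. As $T(x^*)$ is translated out of that wall, the right hand side is $\Hom(L(y')\sh k,T(x^*))$.
\end{proof}

On the base facet of $x^*$, call the wall between the classes $i$ and $i+1$ \emph{wall $i$}. For the alcove $x^*$, it involves the first entry of class $i$ and the last entry of class $i+1$. For a simple module $L(y)$, wall $i$ is an ascent exactly when $y$ has signs $++--$ with respect to $i$.

Suppose first that $T(x^*)$ is a summand of $F_iT'$ as in Proposition \ref{prop:opposite}. Then $s$ is not wall $i$. Otherwise $x$ and the alcove of $T'$ would be the same star transform of $x^*$, although the latter has two descents. Every socle constituent of $T(x^*)$ has $\varepsilon\ge1$. So none has signs $--++$, and $\theta_s$ kills them all. By Lemma \ref{lem:star}, $T(x)$ is rigid unless $x^*=C_4+(1,0,1)$. In that case $x=C_5+(1,0,1)$, and $S(x)$ contains $3$ and $5$.

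Now suppose $T(x^*)$ has base module $Z_k$. If $k$ is odd or zero, the socle consists of modules $L(a_j)$, which $\theta_s$ kills. So $T(x)$ is rigid. Let $k=2r\ge2$. There are two possibilities.
\begin{itemize}
\item If $s$ is wall $1$, then $x=C_5+(0,r,0)$. Here $\theta_s$ kills all $L(a_j)$, and kills $L(c_j)$ for even $j$.
\item If $s$ is wall $0$, then $x=C_1+(0,r+1,0)$. Here $\theta_s$ kills all $L(a_j)$, and kills $L(c_j)$ for odd $j$.
\end{itemize}
By Proposition \ref{prop:Z} and Lemma \ref{lem:star}(ii), $S(x)$ contains $4$ and $5$ for wall $1$ if $r\ge2$, and for wall $0$ if $r\ge3$. For wall $0$ and $r=1$, Lemma \ref{lem:star}(i) shows that $T(x)$ is rigid. Two alcoves remain.

\begin{lem}
The module $T(C_5+(0,1,0))$ is not rigid, and $T(C_1+(0,3,0))$ is rigid.
\end{lem}

\begin{proof}
Let $y=[5,3,2,0]$, which lies in the upper closure of the full alcove $C_5$. Let $M$ be the translation of $\theta_sL(C_5)$ onto the facet of $y$. We claim that $M\cong Z_2$.

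The module $M$ is self-dual and lives in degrees $-1,0,1$. Its outer layers are $L(y)$, and its middle layer has highest weight $[5,4,1,0]$. By adjunction its head and socle contain only copies of $L(y)$. Since the middle layer is non-zero, the head is simple. Now $Z_2=[5,4,1,0]+v[y]$ has simple head and socle $L(y)$. By BGG reciprocity it is the projective cover of $L(y)$ among modules with weights at most $[5,4,1,0]$. So $M$ is a quotient of $Z_2$ which is non-zero in degree $1$. This proves the claim.

Therefore, for $d\le5$,
\[
\Hom(L(C_5)\sh d,T(x))\cong\Hom(Z_2\sh{d-2},Z_k).
\]
For $k=2$, the graded dimension of $\Hom(Z_2,Z_2)$ is $1+v^2$. So $2,4\in S(x)$, which proves the first statement.

For $k=4$, the graded dimension of $\Hom(Z_2,Z_4)$ is $2v^2+v^4$, and only $d=4$ arises. No other full weight can contribute, since $c_2=[6,4,3,1]$, which is a shift of $y$, is the only weight below $[7,6,1,0]$ with its two even entries first. By Proposition \ref{prop:Z} and Lemma \ref{lem:star}(ii), the other socle constituents also have degree $4$.
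\end{proof}

We have now found all the alcoves in Theorem \ref{thm:SL4}. We record two consequences of the calculations.

\begin{lem}\label{lem:low}
Let $z$ be an alcove which is not a chain alcove, and let $L(y)\sh d\subseteq T(z)$.
\begin{enumerate}[label=(\roman*)]
\item If $d\le3$, then $z_1-z_2<2\ell$ on $z$.
\item If $d\le2$ and $y$ has at most two ascents, then $z_1-z_2<\ell$ and $z_1-z_4<3\ell$ on $z$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $z=C_1$ is trivial. Suppose $z$ has two descents and $d\le3$. Up to $\sigma$, its base module is one of the simple modules $X$ or $Y$, or some $Z_k$, or has highest weight $[3,1,0,-2]$, $[4,1,0,-1]$ or $[4,1,0,-3]$. All of these and their images under $\sigma$ satisfy (i).

If $z$ has one descent, then either $z^*$ has base module $Z_k$, or $S(z)\subseteq S(z^*)$ and $z^*$ is one of the last three up to $\sigma$. In neither case does the wall between $z$ and $z^*$ involve the first two entries together. This proves (i).

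In (ii), Lemma \ref{lem:star}(ii) shows that $z$ or $z^*$ has base module $Z_0$ or $Z_1$. The inequalities follow.
\end{proof}

\subsection{The chain alcoves}

It remains to prove that the chain alcoves give rigid modules. Take $e=3$. Up to $\sigma$ their base weights are $x=[k+3,2,1,0]$, for $k\ge0$. Write $(pq)_j=[*,p+j,q+j,j]$, where the first entry makes the sum equal to $k+6$. Congruences are modulo $3$, and $j\ge0$.

\begin{lem}
After omitting the symbols which are not strictly decreasing, the character of $T[k+3,2,1,0]$ is
\begin{align*}
U_k={}&(21)_0+v\sum_j(42)_j+v\sum_{j\equiv k}(31)_j+v\sum_{j\equiv k-1}(41)_j\\
&+v^2\sum_{j\ge2}(21)_j+v^2\sum_{j\equiv k}(43)_j+v^2\sum_{0<j\equiv k}(32)_j .
\end{align*}
\end{lem}

\begin{proof}
The functor $F=F_k$ acts on the terms of $U_k$ as follows:
\begin{align*}
(31)_j&\mapsto(41)_j,&(32)_j&\mapsto v^{-1}(42)_j+(21)_{j+1},\\
(43)_j&\mapsto(32)_{j+1},&(41)_j&\mapsto v^{-1}(51)_j+(42)_j .
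\end{align*}
It sends $(21)_j$ to $(21)_j$, plus $v(31)_j$ if $j\equiv k+1$. It sends $(42)_j$ to $(42)_j$, plus $(31)_{j+1}$, $v(43)_j$ or $v(52)_j$ according as $j\equiv k$, $k+1$ or $k-1$. If we ignore the omissions, this gives $FU_k=U_{k+1}+\sum_{j\equiv k-1}R_j$, where
\[
R_j=(51)_j+v(42)_j+v^2(52)_j+v(42)_{j+1}+v^2(21)_{j+2}+v^3(31)_{j+2}.
\]
Equivalently,
\[
R_j=E\bigl([k+1-3j,j+5,j+2,j]+v[k-2-3j,j+5,j+3,j+2]\bigr).
\]

An omitted symbol gives a strictly decreasing one in only two cases. These are $(42)_j$ with $k-4j=4$, and $(21)_j$ with $k-4j=-1$. The first removes the only surviving term of $R_j$. The second removes the only surviving term which comes from the second symbol in $R_{j-2}$. All terms of $R_j$ are omitted if $k-4j<4$.

So $FU_k-U_{k+1}$ is the sum, over $j\equiv k-1$ with $k-4j\ge7$, of $E$ applied to a character $X(m,3)$ written with $e=3$. This sum is self-dual. As $U_0$ is simple, the lemma follows by induction.
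\end{proof}

\begin{prop}\label{prop:chain}
Every $U_k$ has its socle in a single degree.
\end{prop}

\begin{proof}
For $k\le5$ there are at most two terms, so the claim is clear. We show by induction that the socle lies in degree $2$ for $k\ge6$. Let $E=E_{k-1}$. As $U_k$ is a summand of $FU_{k-1}$, an inclusion $L(y)\sh d\subseteq U_k$ gives a non-zero map $EL(y)\sh d\to U_{k-1}$.

The socle of $U_5$ is $L[5,4,2,0]$, which has $\varepsilon=1$. So for $k=6$ the branching rule forces $y=[5,4,3,0]$, and this occurs only as a $v^2$-term.

Let $k\ge7$, and suppose $L(y)\sh1\subseteq U_k$. Then $EL(y)\sh1$ must reach degree $2$. So $\varepsilon(y)=2$, and $\tilde ey$ is a $v^2$-term of $U_{k-1}$. The only $v$-terms with $\varepsilon=2$ are the $(31)_j$, and $\tilde e(31)_j=(21)_j$. Hence $y=(31)_j$ with $j\ge2$. Put $r=k-4j$. Then $y=[r+2,3,1,0]+j$, and $r$ is a positive multiple of $3$.

\emph{Case $r\ge6$.} By (K1), either $L(y)$ is a factor of $\Delta(x)$, or $L(y)\sh2\subseteq T(z)$ for some $v$-term $z>y$. The first possibility requires $x\le\hat y$. But $\hat y=[r+6,4,0,-4]+j$ by (K3), and comparing first entries gives $j\le1$.

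In the second possibility, $z$ has index less than $j$. So $z_1-z_2\ge6$ and $z_2-z_4\ge3$. The alcove of $z$ is therefore not a chain alcove, and has $z_1-z_2\ge2\ell$. Its tilting module has socle in degree $3$, which contradicts Lemma \ref{lem:low}(i).

\emph{Case $r=3$.} The only weight below $y$ in its block is $c=(32)_j=[4,3,2,0]+j$, which is a $v^2$-term of $U_k$. So $T(c)=L(c)$, and there is a non-zero map $L(c)\sh2\to U_k$. The Ringel dual is generated in degrees $0$ and $1$. Hence some composite
\[
L(c)\sh2\to T(z)\sh1\to U_k
\]
is non-zero. We claim that $z=y$.

The alcove of $z$ is not a chain alcove. Indeed, all $v$-terms $w$ of the $U_{k'}$ and $\sigma U_{k'}$ have $w_1-w_3\ge3$, whereas $c_1-c_3=2$. The weight $c$ lies in the upper closure of $C_2$, which has two ascents. So Lemma \ref{lem:low}(ii) gives $z_1-z_2<3$ and $z_1-z_4<9$. Since $k\ge11$, the weight $z$ is not above $x$. As there is a map of degree one from $T(z)$ to $U_k$, it follows that $z$ is a $v$-term of $U_k$. The only $v$-term with $z_1-z_2<3$ is $y$, which proves the claim.

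The quotient $T(y)/\Delta(y)$ lives in negative degrees, so the first map of the composite lands in $\rad\Delta(y)\sh1$. Hence the map $\Delta(y)\sh1\to U_k$, which is unique up to a scalar, does not kill the radical. This contradicts $L(y)\sh1\subseteq U_k$.
\end{proof}

This completes the proof of Theorem \ref{thm:SL4}.

\subsection{Positive characteristic}

\begin{cor}\label{cor:modular}
For each dominant alcove $x$ there is an integer $p_0$ with the following property. Let $K$ be algebraically closed of characteristic $p>p_0$, and let $\lambda$ be a regular weight in $x$. Then the $SL_4(K)$-module $T(\lambda)$ is rigid if and only if $x$ is not listed in Theorem \ref{thm:SL4}.
\end{cor}

\begin{proof}
Choose a reduced word for each alcove in a finite ideal containing $x$. Let $R$ be the endomorphism ring of the sum of the corresponding objects in the diagrammatic antispherical category over $\ZZ$. This ring is free of finite rank \cite{RW}. Since left multiplication by polynomials of positive degree is zero, it depends only on the Cartan matrix.

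By (K4), $R\otimes\mathbb C$ is Morita equivalent to the Ringel dual of the truncated quantum block. For $p>4$, the main theorem of \cite{RW} says the same of $R\otimes K$ and the truncated block of $SL_4(K)$. In both cases the simple modules are labelled by the chosen words.

Passing back to the Ringel dual, and comparing the radical and socle series of $T(x)$, are operations of linear algebra in dimensions bounded in terms of $R$. So the rigidity of $T(x)$ is expressed by a first-order sentence about the algebraically closed ground field, with the structure constants of $R$ as coefficients. By the Lefschetz principle, it has the same truth value over $\mathbb C$ as in every sufficiently large characteristic.
\end{proof}

\end{document}
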